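\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{{\cal E}}

\begin{document}

\begin{center}
{\large \bf Standard Cosmology on a Brane\\ in an Arbitrary Number of Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

We close the cosmological equations of a codimension one brane in a $D$-dimensional bulk with vacuum $AdS_5\times\Sigma_{D-5}$ by constructing the time-dependent bulk. We assume neither a $\mathbb{Z}_2$ symmetry nor a relation between the pressures in the visible and internal directions. For densities $\rho$ small compared to the tension $\lambda$, we prove that the bulk visible from the brane remains regular for all time, and that the fractional error in the standard Friedmann equation never exceeds its initial value by more than a small factor and a term $O(\rho/\lambda)$ evaluated at the initial time. The result holds above the threshold for linear stability of the radion, and fails below it. We apply it to hedgehog, hyperbolic and flux compactifications.

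\section{Introduction}

A model in which our universe is a brane must reproduce the observed expansion history. This is a nontrivial requirement, because brane matter curves the bulk, and the bulk acts back on the brane through a projection of its Weyl tensor. The effective Einstein equations \cite{SMS} contain this term but do not determine it.

In five dimensions the difficulty is removed by symmetry. A vacuum bulk with homogeneous and isotropic 3-spaces is static \cite{BCG}, the Weyl term is a conserved dark radiation, and the Randall-Sundrum model \cite{RS} gives the standard Friedmann equation at low energies \cite{BDEL}.

In six dimensions the brane may be wrapped on a circle. Linearized gravity on such a brane is four-dimensional \cite{PST}, but moving it through a static bulk does not give a realistic cosmology \cite{ML,PPZ}. Standard cosmology has been recovered with a time-dependent bulk in a gradient expansion \cite{FKS,KSdR}. That expansion is formal, and gives no bound on the error accumulated over many Hubble times.

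For arbitrary $D$, the effective equations were derived by Chatillon, Macesanu and Trodden \cite{CMT}. They found that dark radiation is not conserved for $D>5$, and that a static bulk forces a relation between the energy density $\rho$, the visible pressure $p_x$ and the internal pressure $p_\theta$. They also examined the hedgehog bulk of \cite{OV,GRS}, and judged it unrealistic because pressures appeared in its Friedmann equation. The construction of a realistic bulk for $D\geq7$ was left open. Yamauchi and Sasaki \cite{YS} subsequently expressed the non-$\mathbb{Z}_2$ terms exactly in terms of the bulk curvature, extending \cite{BCMU}. Kanno, Langlois, Sasaki and Soda \cite{KLSS} closed the equations by demanding a static internal torus, and obtained a Newton constant that depends on the equation of state. Neither work solves for the bulk, and the second notes that it may be singular.

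In this paper, we construct the bulk for independent $p_x$ and $p_\theta$ in any $D\geq6$, and prove that the resulting cosmology is standard at low energies. The argument applies to the full nonlinear equations and to all future times, including eras of radiation, matter and vacuum energy. It covers the hedgehog model, and reverses the conclusion reached about it in \cite{CMT}.

Several ingredients are known. After reduction the internal radius is a massive bulk scalar, whose effective brane equations are given in \cite{MW}. Dark radiation was identified with a local bulk mass in \cite{MS}. The escape of a massive scalar from the brane was found in \cite{DRT}, and its contribution to dark radiation was studied in \cite{TH}. The critical brane coupling for a test scalar, which reappears below as our threshold, is due to Langlois and Sasaki \cite{LS}. We also borrow the auxiliary superpotential of the positive energy theorems \cite{Boucher,Townsend}, and the null-coordinate methods developed for spherical collapse \cite{Chr,Daf}. The new step is to combine a lower bound on the bulk mass with a time-averaged bound on the radion, which together control the dark radiation from both sides.

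The paper is organized as follows. In section~\ref{sec:eq} we derive the bulk and brane equations. In section~\ref{sec:cosmo} we state and prove the main result, and in section~\ref{sec:ex} we apply it to specific bulks. We conclude in section~\ref{sec:concl}. Two appendices contain the existence proof and a linear estimate.

\section{Brane gravity with a dynamical internal radius}
\label{sec:eq}

\subsection{The bulk equations}

Let $n=D-5$ and $\kappa^2=8\pi G_D$. On each side of the brane we write
\begin{equation}
ds_D^2=e^{-2n\psi/3}\left(-\Omega^2du\,dv+r^2\delta_{ij}dx^idx^j\right)+R^2d\Sigma_n^2\ ,\qquad R=R_0e^{\psi}\ ,
\label{metric}
\end{equation}
where $\Omega$, $r$ and $\psi$ depend on $u$ and $v$, and $\Sigma_n$ is compact with constant curvature $k_\theta$. Define $\phi=\gamma\psi$, with $\gamma^2=n(n+3)/3$. The $D$-dimensional equations for (\ref{metric}) are those of the five-dimensional Lagrangian ${\cal R}_5-(\partial\phi)^2-2V(\phi)$ for the metric in parentheses.

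Our main example has a cosmological constant $\Lambda<0$ and a hedgehog on the sphere. As in \cite{CMT}, the hedgehog is held at the minimum of its potential, with amplitude $\eta$. Then
\begin{equation}
V=e^{-2n\psi/3}\left[\Lambda+\frac{n\,\big(\kappa^2\eta^2-(n-1)k_\theta\big)}{2R^2}\right] .
\label{hedgehog}
\end{equation}
In general we only assume that $V$ is smooth and has a nondegenerate negative global minimum. Choosing $R_0$ at this minimum, and units in which the $AdS_5$ radius is $\ell=1$, the precise assumption on $V_+\equiv V+6$ is
\begin{equation}
V_+=\tfrac12m^2\phi^2+O(\phi^3)\ ,\quad m^2>0\ ,\qquad
\inf_{|\phi|\geq\phi_1}V_+>0\ \ \hbox{for all }\phi_1>0\ .
\label{Vhyp}
\end{equation}
We set $\nu=\sqrt{4+m^2}$. The potential is the same on both sides of the brane, but the solutions need not be.

With $\nabla$ the derivative on the $(u,v)$ plane and $f=(\nabla r)^2$, the field equations are
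\begin{align}
\nabla_a\nabla_br-\tfrac12g_{ab}\Box r&=-\frac r3\left(\partial_a\phi\,\partial_b\phi-\tfrac12g_{ab}(\partial\phi)^2\right) ,\nonumber\\
\Box r=-\frac{2f}{r}-\frac23rV\ ,&\qquad \nabla^a(r^3\partial_a\phi)=r^3V'\ .
\label{field}
\end{align}
The remaining Einstein equation follows from the Bianchi identity wherever $\nabla r\neq0$.

It is convenient to use first-order variables, defined by
\begin{equation}
r_u=-A\ ,\quad r_v=B\ ,\quad \phi_u=-AP\ ,\quad \phi_v=BQ\ ,
\label{first1}
\end{equation}
so that $\Omega^2=4AB/f$. Where $A,B,f>0$, equations (\ref{field}) are equivalent to
\begin{align}
A_v&=AB\Gamma\ , & P_v&=B(J-\Gamma P)\ , & (\ln f)_v&=B\left(\Gamma-\tfrac13rQ^2\right) ,\nonumber\\
B_u&=-AB\Gamma\ , & Q_u&=-A(J-\Gamma Q)\ , & (\ln f)_u&=-A\left(\Gamma-\tfrac13rP^2\right) ,
\label{first2}
\end{align}
where
\begin{equation}
\Gamma=-\frac2r-\frac{2rV}{3f}\ ,\qquad J=\frac{V'}{f}-\frac{3(P+Q)}{2r}\ .
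\end{equation}
Two consequences will be used repeatedly. The first is
\begin{equation}
\Big(\ln\frac Af\Big)_v=\frac13rBQ^2\ ,\qquad \Big(\ln\frac Bf\Big)_u=-\frac13rAP^2\ .
\label{ray}
\end{equation}
The second concerns the local mass $\mu$, defined by $f=r^2-\mu/r^2$. Along any radial null ray,
\begin{equation}
\frac{d\mu}{dr}=\frac{r^3}{3}\left[f\Big(\frac{d\phi}{dr}\Big)^2+2V_+\right]\geq0\ .
\label{mass}
\end{equation}

\subsection{The junction conditions}

On both sides we place the brane at $u=v=\tau$, with $\Omega=1$ there, and keep the region $u\geq v$. The functions $r$ and $\phi$ are continuous across the brane, and we write $a(\tau)$ for the brane value of $r$, with $H=\dot a/a$. The physical scale factor and proper time are $\tilde a=e^{-n\psi/3}a$ and $\int e^{-n\psi/3}d\tau$.

The brane carries a tension $\lambda(R)$ and matter of density $\rho(\tilde a,R)$. Energy conservation gives
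\begin{equation}
p_x=-\rho-\frac{\tilde a}{3}\frac{\partial\rho}{\partial\tilde a}\ ,\qquad
p_\theta=-\rho-\frac Rn\frac{\partial\rho}{\partial R}\ .
\end{equation}
The two pressures are therefore independent. In the same way the tension has components $\lambda_x=\lambda$ and $\lambda_\theta=\lambda+(R/n)\,d\lambda/dR$. All of this is encoded in the smooth function
\begin{equation}
S(a,\phi)=\frac{\kappa^2}{6}e^{-n\psi/3}(\lambda+\rho)\equiv U(\phi)+S_m(a,\phi)\ ,
\end{equation}
where $U$ comes from the tension and $S_m$ from the matter.

On each side the unit normal pointing into the brane is $\partial_v-\partial_u$, and a prime on a field denotes this derivative. Let $k=r'/r$ and $q=\Omega'$, and let $\av{\cdot}$ be the average over the two sides. The $D$-dimensional extrinsic curvature has eigenvalues $e^{n\psi/3}$ times $q-n\psi'/3$, $k-n\psi'/3$ and $\psi'$, in the time, visible and internal directions respectively. The Israel conditions $\av{K^m_{\ n}-K\delta^m_{\ n}}=\frac12\kappa^2\tau^m_{\ n}$ \cite{Israel} then become
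\begin{equation}
\av k=S\ ,\qquad \av q=S+aS_a\ ,\qquad \av{\phi'}=-3S_\phi\ .
\label{junction}
\end{equation}

Without matter, a flat brane at $\phi=0$ requires $\lambda(R_0)=\lambda_0\equiv6/\kappa^2$ and $\lambda_\theta=\frac43\lambda_x$, which is the ratio found in \cite{CMT}. We impose these conditions, so that
\begin{equation}
U=1+\tfrac16\,b\,\phi^2+O(\phi^3)\ .
\label{U}
\end{equation}
The constant $b$ measures the stiffness of the brane. For the matter we define
\begin{equation}
\eps(a)=S_m(a,0)=\frac{\rho}{\lambda_0}\ ,\qquad
j(a)=3\,\partial_\phi S_m(a,0)=-\frac n\gamma\,\frac{\rho-3p_x+3p_\theta}{\lambda_0}\ .
\label{epsj}
\end{equation}
Here and below $\rho$, $p_x$ and $p_\theta$ are evaluated at $R=R_0$. The overconstraint of \cite{CMT} is now explicit: a bulk with $\phi\equiv0$ is possible only if $p_\theta=p_x-\rho/3$.

\subsection{The effective cosmological equations}

Let $E_\pm=\mu_\pm/a^4$ on the two sides of the brane. The definition of $\mu$ gives $k_\pm^2=H^2+1-E_\pm$. With $\av k=S$ we obtain
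\begin{equation}
k_\pm=S\mp\frac{E_+-E_-}{4S}\ ,\qquad
H^2=S^2-1+\av E+\frac{(E_+-E_-)^2}{16S^2}\ .
\label{exact}
\end{equation}
We measure the departure from standard cosmology by the quantity $\E$ defined through
\begin{equation}
H^2=2\eps+\eps^2+\E\ .
\label{friedmann}
\end{equation}
Restoring $\ell$, and writing ${\cal S}$ for the internal volume at $R=R_0$, this reads
\begin{equation}
H^2=\frac{8\pi G_4}{3}\,{\cal S}\rho\left(1+\frac{\rho}{2\lambda_0}\right)+\frac{\E}{\ell^2}\ ,\qquad G_4=\frac{G_D}{\ell\,{\cal S}}\ .
\end{equation}

Projecting (\ref{field}) on the brane gives, on each side,
\begin{align}
\dot H+2H^2&=k(k+q)+\tfrac13V-\tfrac16\big(\dot\phi^2+\phi'^2\big)\ ,\label{Hdot}\\
\dot k&=H(q-k)-\tfrac13\dot\phi\,\phi'\ .\label{codazzi}
\end{align}
By (\ref{codazzi}), the second condition in (\ref{junction}) follows from the other two when $H\neq0$.

Suppose that $k_\pm>0$. Divide (\ref{Hdot}) by $k$ and average over the two sides. The Cauchy-Schwarz inequality gives $\av{\phi'^2/k}\geq9S_\phi^2/S$, and hence
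\begin{equation}
\left(\dot H+2H^2-\tfrac13V+\tfrac16\dot\phi^2\right)\av{1/k}\leq 2S+aS_a-\frac{3S_\phi^2}{2S}\ .
\end{equation}
At low energies the right-hand side is close to $2$, and in particular positive. Since $\av{1/k}\geq1/S$, we find, with $N=\ln(a/a_0)$,
\begin{equation}
\frac{d\E}{dN}+4\E\leq(4+a\partial_a)\left[S^2-(1+\eps)^2\right]-3S_\phi^2+\tfrac23V_+-\tfrac13\dot\phi^2\ .
\label{balance}
\end{equation}
This is an equality in the $\mathbb{Z}_2$-symmetric case, so an asymmetry between the two sides can only lower the left-hand side. No unknown bulk quantity remains in (\ref{balance}) other than the value of $\phi$ on the brane.

\section{Cosmology with a time-dependent bulk}
\label{sec:cosmo}

\subsection{Initial data and the main result}

We give data on the two null surfaces $v=0$, which leave the brane at $\tau=0$ and $a=a_0$. On each we choose a radius $r_h\in(0,a_0)$ and a smooth profile $\phi_{\rm in}(r)$ on $[r_h,a_0]$. The two profiles agree at $r=a_0$ and are otherwise unrelated. The mass is obtained from (\ref{mass}) with $\mu(r_h)=r_h^4$, and we require $f>0$ for $r>r_h$. Each initial surface thus ends on an apparent horizon, which may be arbitrarily small. We take the expanding root of (\ref{exact}).

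Our assumptions on the matter, for $a\geq a_0$, are
\begin{equation}
\rho>0\ ,\qquad -1\leq p_x/\rho\leq\tfrac13\ ,
\label{matter}
\end{equation}
together with a regularity condition: for $|\phi|\leq1$, the function $S_m$ and its first and second derivatives with respect to $\ln a$ and $\phi$ are bounded by $L\,\eps(a)$, for some constant $L$. These hold for any finite mixture of fluids with constant $p_x/\rho\in[-1,\frac13]$ and \emph{arbitrary} constant $p_\theta/\rho$. Note that (\ref{matter}) makes $\eps$ nonincreasing and $a^4\eps$ nondecreasing.

We write $X^+=\max(X,0)$, and a subscript $0$ on $\eps$, $\E$ or $\av E$ denotes its initial value.

\medskip
\noindent{\bf Theorem.} {\it Suppose that
\begin{equation}
c\equiv b+\nu-2>0\ .
\label{cond}
\end{equation}
There are positive constants $\eps_*$ and $C$, depending only on $V$, $U$ and $L$, such that the following holds for all data with $\av E_0\leq\eps_0\leq\eps_*$.

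\begin{enumerate}
\item[(i)] The bulk and brane equations have a unique smooth solution in the whole region $0\leq v\leq u<\infty$ on both sides. The brane expands forever, with $a\to\infty$.

\item[(ii)] At all times
\begin{equation}
-C\eps\ \leq\ \frac{\E}{\eps}\ \leq\ \big(1+C\eps_0^{1/8}\big)\frac{\E_0^+}{\eps_0}+C\eps_0\ ,
\label{main}
\end{equation}
and on the brane
\begin{equation}
\phi^2+\av E\leq C\big(\E^++\eps^2\big)\ .
\label{mainR}
\end{equation}

\item[(iii)] If $p_x/\rho\geq w_*>-\frac13$ for some constant $w_*$, then $a^4\E$ tends to a positive constant and $R/R_0=1+O(a^{-2})$. If instead $\eps\to\eps_\infty>0$, then $\limsup|\E|\leq C\eps_\infty^2$.
\end{enumerate}

If $c<0$, there are no constants $\eps_*$ and $C$ for which (i) and (ii) hold.}
\medskip

The region in (i) is the entire causal past of the brane to the future of the initial surfaces. By (ii), $R$ stays within a fraction $O(H\ell)$ of $R_0$. The same is therefore true of the difference between $(a,d\tau)$ and the physical scale factor and time interval.

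In appendix~\ref{app:exist} we show that a solution with $A,B,f>0$ exists for a short time. We also show that it continues as long as $|\phi|\leq\frac12$ on the brane and $a$, $H$ and $k_\pm-H$ remain bounded above and away from zero. It remains to estimate these brane quantities. In what follows $C$ denotes a constant that may change from line to line.

\subsection{A lower bound on the dark radiation}
\label{sec:lower}

Any point of the solution can be reached from the initial horizon by following the initial surface outwards, and then a ray of constant $u$. The radius $r$ increases along this path, so (\ref{mass}) gives
\begin{equation}
\mu\geq r_h^4>0\ .
\label{mupos}
\end{equation}
Positivity alone is not enough, because the term $S^2$ in (\ref{exact}) contributes $b\phi^2/3$, and $b$ may be negative.

Fix $\alpha\in(0,\nu-2)$, so that $\alpha(\alpha+4)<m^2$. By (\ref{Vhyp}) we may choose $\phi_1$ so small that $V_+\geq\frac12\alpha(\alpha+4)\min(\phi^2,\phi_1^2)$ for all $\phi$. The Lipschitz function
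\begin{equation}
W(\phi)=1-\frac\alpha6\min(\phi^2,\phi_1^2)
\end{equation}
then satisfies $V+6W^2-\frac92W_\phi^2\geq0$. Put $Z=f/r^2-W^2$ and $\varpi=r\,d\phi/dr$ along the path. From (\ref{first2}), almost everywhere,
\begin{equation}
r\frac{dZ}{dr}+\Big(4+\frac{\varpi^2}{3}\Big)Z=-\frac13\big(W\varpi+3W_\phi\big)^2-\frac23\Big(V+6W^2-\frac92W_\phi^2\Big)\leq0\ .
\end{equation}
Since $Z<0$ at the horizon, it remains negative. Hence, \emph{everywhere in the solution},
\begin{equation}
\frac{\mu}{r^4}\geq1-W(\phi)^2\ .
\label{barrier}
\end{equation}
In particular, wherever $\mu/r^4$ is below a fixed threshold, we have $|\phi|<\phi_1$ and $\mu/r^4\geq\frac13\alpha\phi^2-O(\phi^4)$. This step does not depend on $b$.

Now let $\av E$ and $\eps$ be small. Equations (\ref{exact}) and (\ref{friedmann}) give
\begin{equation}
\E=\av E+\frac{(E_+-E_-)^2}{16S^2}+\frac b3\phi^2+O\big(|\phi|^3+\eps|\phi|\big)\ .
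\end{equation}
Condition (\ref{cond}) is exactly what allows us to choose $\alpha>-b$. We may then use a fraction of $\av E$ smaller than one to dominate the term $b\phi^2/3$. Thus there are constants $c_1,C_1>0$ with
\begin{equation}
c_1\big(\av E+\phi^2\big)-C_1\eps^2\ \leq\ \E\ \leq\ C_1\big(\av E+\eps^2\big)\ .
\label{coercive}
\end{equation}
This will give (\ref{mainR}) and the first half of (\ref{main}). It also gives $H^2\geq\eps$.

In the same regime $k_\pm$ are close to $1$, so (\ref{balance}) applies. For $M\equiv a^4\E$ it implies
\begin{equation}
\frac{dM}{dN}\leq Ca^4\big(\phi^2+\eps^2\big)\ .
\label{dM}
\end{equation}
The coefficient of $\phi^2$ in (\ref{balance}) is $\frac13[\nu^2-(b-2)^2]$, which is positive for $2-\nu<b<2+\nu$. If we simply inserted (\ref{coercive}) in (\ref{dM}), we could not exclude growth of $M$ as a power of $a$. We must use the fact that oscillations of the radion leave the brane in much less than a Hubble time.

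\subsection{The response of the internal radius}
\label{sec:window}

Set ${\cal K}=2+2(4C_1+1)/c_1$, and assume provisionally that
\begin{equation}
\av E\leq{\cal K}\eps\qquad\hbox{for }0\leq\tau\leq\tau_*\ .
\label{boot}
\end{equation}
From here on $C$ may depend on ${\cal K}$, and $\eps_*$ is taken small in comparison. Then $\sqrt\eps\leq H\leq C\sqrt\eps$, $\phi^2\leq C\eps$ and $k_\pm=1+O(\eps)$ on the brane.

Consider a time $\tau_i<\tau_*$, label quantities at that time by $i$, and define
\begin{equation}
h=\eps_i^{1/2}\ ,\qquad T=\eps_i^{-1/8}\ ,\qquad \delta=hT^2\ ,\qquad e^2=\av E_i+\eps_i^2\ .
\end{equation}
Then $\eps_i\leq e\leq Ch$, and both $\delta$ and $\delta T=\eps_i^{1/8}$ are small. Let $I$ be the interval $[\tau_i,\tau_i+T]$, cut off at $\tau_*$ if necessary. We will show that
\begin{equation}
\int_I\Big(\phi+\frac{j_i}{c}\Big)^2d\tau\leq Ce^2\ .
\label{window}
\end{equation}
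The point is that the right-hand side does not grow with the length of $I$.

During $I$, the quantities $a$ and $\eps$ change by a fraction $O(hT)$. Combining (\ref{dM}) with (\ref{coercive}) and applying Gronwall's inequality over this short range of $N$, we obtain $E_\pm\leq Ce^2$ throughout $I$. Consider the bulk triangle $v\leq u$, with $u,v\in I$, and introduce
\begin{equation}
t=\tfrac12(u+v)\ ,\qquad z=1+\tfrac12(u-v)\leq2T\ .
\end{equation}
By (\ref{mass}) and (\ref{mupos}), $0\leq\mu\leq Ca_i^4e^2$ in this triangle.

We first show that the metric there is close to $AdS_5$. Suppose that $r\geq a_i/2z$ up to some value of $z$. Then $\mu/r^4\leq Ce^2z^4\leq C\delta^2$, and (\ref{barrier}) gives
\begin{equation}
f=r^2\big(1+O(\delta^2)\big)\ ,\qquad |\phi|\leq Cez^2\leq C\delta\ .
\label{phismall}
\end{equation}
By (\ref{mass}), the integrals $\int rP^2dr$ and $\int rQ^2dr$ along the two null rays joining the point to the brane are $O(\delta^2)$. On the brane,
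\begin{equation}
\frac Af=\frac{1}{2a(k+H)}\ ,\qquad \frac Bf=\frac1{2a(k-H)}\ .
\label{ABf}
\end{equation}
Equation (\ref{ray}) therefore shows that both ratios equal $(1+O(\delta))/2a_i$. Hence $\partial_u(a_i/r)=\frac12(1+O(\delta))$, and
\begin{equation}
r=\frac{a_i}{z}\big(1+O(\delta)\big)\ ,\qquad \Omega^2=\frac{1+O(\delta)}{z^2}\ .
\label{nearAdS}
\end{equation}
This improves on the supposition, so by continuity (\ref{phismall}) and (\ref{nearAdS}) hold in the whole triangle.

Next let $\chi=(r/a_i)^{3/2}\phi$. From (\ref{field}) it obeys the exact equation
\begin{equation}
(\partial_t^2-\partial_z^2)\chi+\Omega^2\left(\frac{V'}{\phi}-V-\frac{9f}{4r^2}\right)\chi=0\ .
\end{equation}
The potential term is $(\nu^2-\frac14)z^{-2}(1+O(\delta))$, and $|\chi|\leq Cez^{1/2}$. The two sides of the brane have the same coordinate domain, so we may average them at equal $(t,z)$. The average $\bar\chi$ satisfies
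\begin{equation}
\Big(\partial_t^2-\partial_z^2+\frac{\nu^2-1/4}{z^2}\Big)\bar\chi=F\ ,\qquad |F|\leq C\delta\,e\,z^{-3/2}\ .
\label{lin1}
\end{equation}
At $z=1$, the junction conditions give $\partial_z\bar\chi=(a/a_i)^{3/2}(3S_\phi-\frac32S\phi)$, that is,
\begin{equation}
\big(\partial_z-b+\tfrac32\big)\bar\chi=j_i+g\ ,\qquad |g|\leq C\delta\,e\ .
\label{lin2}
\end{equation}
On the ray $v=\tau_i$ we have $A\leq Cf/a_i$ and $\phi^2\leq CV_+$. Using (\ref{mass}) once more, on each side
\begin{equation}
\int\chi_u^2\,du\leq\frac{C}{a_i^4}\int r^3\big(fP^2+\phi^2\big)dr\leq Ce^2\ .
\end{equation}

The constant source is removed by setting $\xi=\bar\chi+(j_i/c)\,z^{1/2-\nu}$. This function solves (\ref{lin1}) and (\ref{lin2}) without the term $j_i$. In appendix~\ref{app:linear} we prove that, for $c>0$, any such function obeys
\begin{equation}
\|\xi\|_{\rm brane}\leq C\left(|\xi(\tau_i,\tau_i)|+\|\xi_u(\cdot,\tau_i)\|+\int_I\|F(\cdot,v)\|\,dv+\|g\|\right) .
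\label{linest}
\end{equation}
All norms are $L^2$ norms, along the brane or along a ray of constant $v$, and $C$ is independent of $T$. Since $|j_i|\leq C\eps_i$, the right-hand side is at most $Ce(1+\delta T)\leq Ce$. Finally, $\bar\chi-\phi=O(hTe)$ on the brane. This proves (\ref{window}).

In terms of the original variables, (\ref{window}) states that
\begin{equation}
\ln\frac{R}{R_0}\simeq\frac{3}{(D-2)\,c}\ \frac{\rho-3p_x+3p_\theta}{\lambda_0}\ ,
\label{response}
\end{equation}
with a root mean square error at most $Ce\,\eps^{1/16}$ over a full interval. The right-hand side dominates this error when the two are compared at $\av E=O(\eps^2)$ and $\rho-3p_x+3p_\theta$ of order $\rho$. The combination that had to vanish for a static bulk now only displaces the radius.

\subsection{Evolution over arbitrarily many Hubble times}

Divide $[0,\tau_*]$ into consecutive intervals $I_i$ of the above kind. By (\ref{window}), $\int_{I_i}\phi^2d\tau\leq C(e_i^2+T_i\eps_i^2)$, and by (\ref{coercive}), $e_i^2\leq C(\E_i^++\eps_i^2)$. Integrating (\ref{dM}) with $dN=H\,d\tau$, we find for $\tau\in I_i$
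\begin{equation}
M^+(\tau)\leq(1+Ch_i)\,M_i^++Ch_iT_i\,a_i^4\eps_i^2\ .
\label{step}
\end{equation}
A full interval lasts a number of $e$-folds comparable to $h_iT_i$. Therefore
\begin{equation}
h_i\leq C\int_{I_i}\eps^{1/8}dN\ ,\qquad h_iT_i\,a_i^4\eps_i^2\leq C\int_{I_i}a^4\eps^2dN\ .
\label{sums}
\end{equation}
Define $\Phi(N',N)=C\int_{N'}^N\eps^{1/8}dN''$. Iterating (\ref{step}), and applying it once more to the last incomplete interval, gives
\begin{align}
M^+(N)\leq{}&\big(1+C\eps_0^{1/2}\big)\exp\big[\Phi(0,N)\big]\,M_0^+\nonumber\\
&+C\int_0^N\exp\big[\Phi(N',N)\big]\,a^4\eps^2\,dN'+Ca^4\eps^2\ .
\label{gronwall}
\end{align}

To compare $\E$ with $\eps$, let $\omega=d\ln(a^4\eps)/dN=1-3p_x/\rho\geq0$. The identity $4\eps^{1/8}=\omega\eps^{1/8}-8\,d\eps^{1/8}/dN$ shows that, for small $\eps_0$,
\begin{equation}
\Phi(N',N)\leq C\eps_0^{1/8}+\frac12\int_{N'}^N\omega\,dN''\ .
\end{equation}
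Put $X(N')=\exp(-\frac12\int_{N'}^N\omega\,dN'')\leq1$. Dividing (\ref{gronwall}) by $a^4\eps$, we obtain
\begin{equation}
\frac{\E}{\eps}\leq\big(1+C\eps_0^{1/8}\big)\frac{\E_0^+}{\eps_0}+C\int_0^NX\eps\,dN'+C\eps\ .
\end{equation}
Since $4\eps=\omega\eps-d\eps/dN$ and $\omega X=2\,dX/dN'$, the integral is at most $\frac34\eps_0$. This proves (\ref{main}) up to the time $\tau_*$.

We can now remove the assumption (\ref{boot}). Initially $\E_0\leq2C_1\eps_0$. For small enough $\eps_*$, (\ref{main}) and (\ref{coercive}) give
\begin{equation}
\av E\leq\frac{4C_1+1}{c_1}\,\eps<\frac12{\cal K}\eps\ .
\end{equation}
By continuity, (\ref{boot}) holds for as long as the solution exists. On any finite interval of time the continuation conditions are then met, so the solution is global. Moreover $H^2\geq\eps\geq\eps_0(a_0/a)^4$, so $a\to\infty$. This establishes (i) and (ii).

If $p_x/\rho\geq w_*>-\frac13$, then $\eps$ decays at least as fast as a power of $a$ steeper than $a^{-2}$. Both $\Phi(0,\infty)$ and $\int a^4\eps^2dN$ are finite, so $M$ is bounded by (\ref{gronwall}) and (\ref{coercive}). Summing (\ref{window}) with the help of (\ref{sums}) shows that $\int a^4\phi^2dN$ is finite too. By (\ref{dM}), the derivative of $M$ is bounded above by an integrable function, and hence $M$ converges. The limit is positive by (\ref{mupos}) and (\ref{coercive}), and $\phi=O(a^{-2})$ follows from (\ref{mainR}).

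If instead $\eps\to\eps_\infty>0$, we use $\Phi(N',N)\leq N-N'$ in (\ref{gronwall}) and divide by $a^4$. Together with (\ref{coercive}), this gives $\limsup|\E|\leq C\eps_\infty^2$, which completes (iii).

\subsection{The unstable case}

Let $c<0$. The function ${\cal D}(\sigma)$ in (\ref{D}) is negative at $\sigma=0$ and tends to $+\infty$ along the real axis, so it has a zero $\sigma>0$. The problem (\ref{lin1}), (\ref{lin2}) without sources then has the growing solution
\begin{equation}
\chi_\sigma=e^{\sigma t}\sqrt z\,K_\nu(\sigma z)/K_\nu(\sigma)\ .
\end{equation}
On the ray $v=0$ this solution is bounded, and its derivative is $O(z^{-2})$.

Suppose that (i) and (ii) held, so that $\phi^2+\av E\leq C\eps$ on the brane. Fix any time $T\geq1$. On both sides take $\phi_{\rm in}=\varkappa\sqrt{\eps_0}\,z^{-3/2}\chi_\sigma|_{v=0}$, with $z=a_0/r$, cut off smoothly between $z=2T$ and $z=4T$. By (\ref{mass}), we can choose $\varkappa>0$ independently of $T$ so that these data are admissible when $\eps_0$ and $r_h$ are small enough.

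The derivation of (\ref{lin1}) and (\ref{lin2}) applies for this fixed $T$, with $e$ replaced by $h$, and does not use the sign of $c$. As $\eps_0\to0$, the sources $F$, $g$ and $j$ are all $o(\sqrt{\eps_0})$. On a fixed triangle the linear problem depends continuously on its data and sources in the maximum norm, as is seen by integrating along the characteristics. Hence $\phi(T)/\sqrt{\eps_0}\to\varkappa e^{\sigma T}$. For large $T$ this contradicts the assumed bound, and the proof of the theorem is complete.

\section{Examples}
\label{sec:ex}

\subsection{The hedgehog bulk}

For $k_\theta=1$ and $\kappa^2\eta^2>D-6$, the potential (\ref{hedgehog}) has a single critical point, at
\begin{equation}
R_0^2=\frac{(D-2)\big(\kappa^2\eta^2-(D-6)\big)}{-2\Lambda}\ ,\qquad \ell^2=\frac{2(D-2)}{-\Lambda}\ .
\end{equation}
This is the background of \cite{CMT}. In our units
\begin{equation}
V=2e^{-2n\psi/3}\left[n\,e^{-2\psi}-(n+3)\right] .
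\end{equation}
It tends to $+\infty$ and to $0$ at the two ends, so (\ref{Vhyp}) holds, with $m^2=8$ in every dimension. The condition (\ref{cond}) is
\begin{equation}
b=\frac{9}{n(n+3)}\left[\frac1\lambda\frac{d^2\lambda}{d\psi^2}-\frac{n^2}{9}\right]_{\psi=0}>2-2\sqrt3\ .
\end{equation}
If the ratio $\lambda_\theta/\lambda_x=4/3$ is kept at all radii, then $\lambda\propto R^{n/3}$ and $b=0$. This satisfies the condition, so no additional stabilizing potential is needed.

It is instructive to compare with the terms linear in the matter retained in \cite{CMT}. In our notation they are
\begin{equation}
3H^2\supset\frac{3\kappa^2\big[(n+2)\rho-n(p_x-p_\theta)\big]}{2\ell(n+3)}
=\frac{\kappa^2\rho}{\ell}+\frac{n\kappa^2}{2\ell(n+3)}\,(\rho-3p_x+3p_\theta)\ .
\end{equation}
The last term was the reason for rejecting the model. For a static bulk it vanishes, by the overconstraint. Otherwise the radius is displaced at first order in $\rho$, so the bulk source, the internal curvature and the Weyl term are also perturbed at that order. The theorem shows that their net effect cancels the dependence on the pressures. An anisotropic tension is therefore compatible with the standard Friedmann equation.

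\subsection{Hyperbolic and flux compactifications}

For $n\geq2$ we may set $\eta=0$ and $k_\theta=-1$ in (\ref{hedgehog}). The potential has the same form as before, and again $m^2=8$. The theorem thus gives standard cosmology for every $D\geq7$ with nothing in the bulk but a negative cosmological constant.

Alternatively, the sphere may be supported by an $n$-form flux \cite{FR}, equal on the two sides of the brane. For $n\geq2$ and $\Lambda\leq0$,
\begin{equation}
V=e^{-2n\psi/3}\left[\Lambda-\frac{n(n-1)}{2R^2}+\frac{{\cal F}^2}{2R^{2n}}\right] .
\end{equation}
Up to a positive factor, $V'$ is a strictly concave function of $R^{-2}$ that is nonnegative and increasing at the origin. It has exactly one positive zero, which is simple, and (\ref{Vhyp}) follows. For $\Lambda=0$ one finds $m^2=32$, and the condition is $b>-4$.

\section{Conclusions}
\label{sec:concl}

In this paper, we have shown that a codimension one brane in any number of dimensions can carry matter with independent visible and internal pressures, and still expand according to the standard Friedmann equation. The time-dependent bulk that this requires exists for all time and is regular wherever it can be seen from the brane. Its dark radiation is not conserved, but it cannot grow significantly relative to the matter, beyond a fraction of order $\rho_0/\lambda_0$. Newton's constant does not depend on the equation of state, and no $\mathbb{Z}_2$ symmetry is needed. The threshold for all of this coincides with that for linear stability of the radion.

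The result has definite limits. It concerns spatially flat, homogeneous solutions at low energy, and the two sides of the brane must have the same vacuum. It therefore does not cover a bulk that closes off in a smooth cap on one side. The background tension is tuned as in \cite{CMT}, and has $\lambda_\theta>\lambda_x$, so it violates the null energy condition in the internal directions. We bound $R$ at all times but not its instantaneous rate of change, since the data may contain short pulses of radion waves. Our error term is also too large to fix the coefficient of $\rho^2$.

It would be interesting to treat the borderline case $c=0$, and to extend the argument to vacua in which the internal radius varies across the bulk. Stability against inhomogeneous perturbations is a separate question, whose answer will depend on the choice of internal space.

\appendix

\section{Existence and continuation of the bulk}
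\label{app:exist}

We treat $u$ as the evolution variable and $Y=(r,\phi,f,B,Q)_\pm$ as the unknowns. They obey the $u$-equations in (\ref{first1}) and (\ref{first2}).

On the brane, $H>0$ and $k_\pm$ are defined as functions of $(a,\phi,f_\pm)$ by (\ref{exact}), and we impose
\begin{align}
A&=\tfrac12a(k-H)\ ,\qquad B=\tfrac12a(k+H)\ ,\nonumber\\
BQ&=AP-2\av{AP}-3S_\phi\ .
\label{bc}
\end{align}
The brane values of $r$, $\phi$ and $\ln f$ are evolved with the sum of the right-hand sides of their $u$- and $v$-equations. Conditions (\ref{bc}) make $\dot r$ and $\dot\phi$ agree on the two sides, and give $\Omega=1$, $\av k=S$ and $\av{\phi'}=-3S_\phi$. Conversely, they follow from these requirements.

Given $Y$ on a ray of constant $u$, the functions $A$ and $P$ are found from their $v$-equations, which are linear. We integrate $A$ from the brane, and $P$ from $P(u,0)=d\phi_{\rm in}/dr$ evaluated at $r(u,0)$. Both are locally Lipschitz functionals of $Y$ in the maximum norm.

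Suppose the solution is known for $u\leq u_0$, where $u_0=0$ is allowed. On the strip $u_0\leq u\leq u_0+d$, write the equations for $Y$ in integral form. In each iteration, first update $Y$ for $v\leq u_0$, and $(r,\phi,f)$ for $v>u_0$. Then compute the brane values of $B$ and $Q$ from (\ref{bc}) using these updated quantities, and integrate them in $u$. The previous iterate enters only through integrals over intervals of length at most $2d$, so the map is a contraction for small $d$. The step $d$ depends only on upper bounds for $u_0$ and $|Y|$, on the smooth functions defining the problem, and on positive lower bounds for $f$, $B$, $H$, $k_\pm-H$ and $r(u,0)-r_h$.

It remains to check the $v$-equations for $r$, $\phi$ and $\ln f$. They hold on the brane by construction. The system is formally integrable: the mixed derivatives of these three functions, computed in either order, equal $-AB$ times
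\begin{equation}
\Gamma\ ,\qquad J\ ,\qquad
\frac4{r^2}-\frac\Gamma r+\frac{r\Gamma+2}{3}(P^2+Q^2)+PQ-\frac{2rV'}{3f}(P+Q)\ ,
\end{equation}
respectively. The errors in the three $v$-equations therefore obey a linear homogeneous system in $u$, and vanish. On $v=0$ the $u$-equations reproduce the prescribed data.

Smoothness follows by induction. If all the variables are $C^l$, then $r$, $\phi$ and $f$ are $C^{l+1}$. Differentiating the linear equations for $A$ and $P$ with respect to $u$ involves only $B_u$, $Q_u$ and derivatives of $r,\phi,f$, all of which are $C^l$. Thus $A$ and $P$ are $C^{l+1}$. The same argument with $u$ and $v$ exchanged applies to $B$ and $Q$. The remaining junction condition then follows from (\ref{codazzi}).

Finally, suppose that on a finite interval of time $|\phi|\leq\frac12$ on the brane, and that $a$, $H$ and $k_\pm-H$ are bounded above and away from zero. We show that all the bounds needed for the step $d$ persist.

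By (\ref{mass}) and (\ref{mupos}), $r$ and $\mu$ are bounded, $r\geq r_h$, and $f\leq r^2$. By (\ref{ray}), the ratios $A/f$ and $B/f$ are bounded by their brane values (\ref{ABf}). Since $V\geq-6$,
\begin{equation}
(\ln B)_u=\frac Af\left(\frac{2f}{r}+\frac23rV\right)\geq-C\ .
\end{equation}
Hence $B$ is bounded away from zero, and so is $f\geq B/C$. In particular $r(u,0)$ stays away from $r_h$. Equation (\ref{mass}) now bounds $\int P^2dr$ along each ray of constant $v$, and therefore bounds $\phi$.

The equations for $P$ and $Q$ are then linear with bounded coefficients. Let $\Pi(v)=\sup_{u,\pm}|P(u,v)|$. The $Q$-equation and (\ref{bc}) give $|Q(u,v)|\leq C(1+\Pi(v))$. The $P$-equation then gives $\Pi(v)\leq C+C\int_0^v\Pi\,dv'$, so $P$ and $Q$ are bounded by Gronwall's inequality. The solution can therefore be continued. The constants in this appendix may depend on the data and on the time interval, but none of them enters section~\ref{sec:cosmo}.

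\section{The linear estimate}
\label{app:linear}

Here we prove (\ref{linest}), with $\tau_i=0$. Write ${\cal V}=(\nu^2-\frac14)/z^2$ and $\xi_0=\xi(0,0)$, and decompose
\begin{equation}
\xi=\xi_D+\xi_0\,z^{1/2-\nu}+\zeta\ .
\end{equation}
The function $\xi_D$ solves (\ref{lin1}) with the source $F$, has data $\xi-\xi_0z^{1/2-\nu}$ on $v=0$, and vanishes on the brane.

Multiply $4\partial_u\partial_v\xi_D+{\cal V}\xi_D=F$ by $\partial_u\xi_D$, and integrate along a ray of constant $v$. Since ${\cal V}>0$ and $\partial_u{\cal V}<0$,
\begin{equation}
\frac{d}{dv}\|\partial_u\xi_D\|^2+(\partial_u\xi_D)^2\big|_{\rm brane}\leq\frac12\|F\|\,\|\partial_u\xi_D\|\ .
\end{equation}
On the brane $\partial_z\xi_D=2\partial_u\xi_D$. It follows that $\|\partial_z\xi_D\|_{\rm brane}$ is bounded by the right-hand side of (\ref{linest}).

The remainder $\zeta$ solves the homogeneous equation with vanishing data. At $z=1$ it obeys
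\begin{equation}
\big(\partial_z-b+\tfrac32\big)\zeta=g_1+c\,\xi_0\ ,\qquad g_1=g-\partial_z\xi_D\ .
\end{equation}
Extend $g_1$ by zero to later times. By causality this does not change $\zeta$ in the triangle. The Laplace transform in $t$ of the retarded solution is proportional to $\sqrt z\,K_\nu(\sigma z)$. The boundary condition then gives, for the transform of the brane value of $\xi$,
\begin{equation}
\hat\xi(\sigma)=\frac{\xi_0\,K_{\nu-1}(\sigma)/K_\nu(\sigma)-\hat g_1(\sigma)}{{\cal D}(\sigma)}\ ,\qquad
{\cal D}(\sigma)=c+\sigma\frac{K_{\nu-1}(\sigma)}{K_\nu(\sigma)}\ .
\label{D}
\end{equation}

The function $K_\nu$ has no zeros in ${\rm Re}\,\sigma\geq0$ \cite{Watson}. In this half-plane $K_{\nu-1}/K_\nu$ is continuous, vanishes at the origin and tends to $1$ at infinity. We claim that ${\cal D}$ has no zeros there when $c>0$.

Let $y=z^\nu K_\nu(\sigma z)/K_\nu(\sigma)$. It satisfies $(z^{1-2\nu}y_z)_z=\sigma^2z^{1-2\nu}y$, with $y(1)=1$ and $y_z(1)=c-{\cal D}$. For ${\rm Re}\,\sigma>0$, an integration by parts gives
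\begin{equation}
{\rm Re}\big(\bar\sigma{\cal D}\big)={\rm Re}\,\sigma\left[c+\int_1^\infty z^{1-2\nu}\big(|y_z|^2+|\sigma|^2|y|^2\big)dz\right]>0\ .
\end{equation}
For imaginary $\sigma\neq0$, the flux $z^{1-2\nu}\,{\rm Im}(\bar y\,y_z)$ is independent of $z$ and is nonzero at infinity, so ${\rm Im}\,{\cal D}\neq0$. Finally ${\cal D}(0)=c$. This proves the claim.

Consequently $|{\cal D}|\geq(1+|\sigma|)/C$ throughout the half-plane. Plancherel's theorem applied to (\ref{D}) gives $\|\xi\|_{\rm brane}\leq C(|\xi_0|+\|g_1\|)$, with $C$ depending only on $\nu$ and $c$. This is (\ref{linest}).

\end{document}
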